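\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{The orbit space of the general NHDM:\\ plane sections, normals and the number of extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many times a plane can cut the orbit space of the general $N$-Higgs-doublet model, and how many extrema a renormalizable potential can have on it. For the neutral orbit space we obtain exact answers for every $N$. They are $\binom{2N-2}{N-1}$ transversal intersections and $\sum_{0\le k\le l<N}\binom{l}{k}^2 4^k=6,\,39,\,284,\,2205,\dots$ nondegenerate extrema. Both numbers were known to count complex solutions, and we prove that all these solutions can be physical at once. For the charge-breaking orbit space we find the exact growth rates, $16^N$ and $81^N$. We also construct stable potentials with about $5.83^N$ neutral minima, and others with about $33.97^N$ charge-breaking minima.
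\end{abstract}

\section{Introduction}

The discovery of a Higgs boson did not tell us how many scalar doublets take part in electroweak symmetry breaking. With several doublets, the potential can have competing minima and many saddle points between them. These govern the stability of the vacuum, the domain walls and the thermal history of the model. One would therefore like to know how rich this structure can be before any symmetry is imposed.

For the two-Higgs-doublet model (2HDM) the answer is known. The gauge-invariant bilinears fill a cone in $\RR^4$, and the potential is a quadratic function on it \cite{heidelberg,nishi2006,ivanov2hdm}. A generic potential has at most six neutral extrema and one charge-breaking extremum.

The orbit space of the model with $N$ doublets (NHDM) was described by Ivanov and Nishi \cite{IN}. They gave its equations, dimensions and $SU(N)$ strata, and identified its neutral part with a cone over $\CP^{N-1}$. For $N=3$, the algebraic degree of the orbit space was related to the degeneracy of vacua in \cite{ivanovII}. The stationarity equations are available for any $N$ \cite{MN}, and there are detailed results for symmetric three-doublet models \cite{IN2,LM,AA}. In one such model up to 78 extrema were found numerically \cite{YI}. To our knowledge, however, the largest possible number of extrema has not been found for any $N\ge4$, nor has its rate of growth.

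Algebraic geometry supplies upper bounds. The complex solutions of the two problems we study are counted by the degree and by the generic Euclidean distance degree of a variety of low-rank matrices \cite{DHOST,OSS}. The former bound is also used in phase retrieval \cite{HLVX}. But a complex solution describes Higgs fields only if it is a hermitian and positive-semidefinite matrix, and the counting formulas do not say how many solutions can have this property. The closest result on that question is Kozhasov's theorem that all critical points of a form on a real sphere can be real \cite{kozhasov}. For a quartic potential it gives $(3^N-1)/2$ extrema with real vacuum expectation values.

Here we prove that for the neutral orbit space both complex bounds are attained, for all $N$. The number of extrema then grows as $9^N/\sqrt N$. For the charge-breaking orbit space we attain the bounds up to subexponential factors. The main step is a stretching of the $CP$-odd bilinears, which reduces the problem to one on real Grassmannians. There we use an induction over Schubert varieties, an idea taken from Sottile's work on real Schubert calculus \cite{sottile}, and extend it from intersection points to critical points.

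Section 2 sets up the problems, states the results and derives the upper bounds. The neutral and charge-breaking orbit spaces are treated in Sections 3 and 4. Section 5 illustrates the results for three doublets, and Section 6 concludes. The technical parts of the proofs are in three appendices.

\section{Describing extrema in NHDM}

\subsection{Orbit space and Higgs potential}

Let $\phi_1,\dots,\phi_N$ be the doublets, $N\ge2$, and put $K_{ij}=\phi_j^\dagger\phi_i$. Gauge orbits correspond to hermitian positive-semidefinite matrices $K$ of rank at most two \cite{heidelberg,IN}. Apart from the origin, the orbit space consists of two smooth manifolds in $\RR^{N^2}$:
\be
\calV_1=\{K\ge0,\ \mathrm{rank}\,K=1\}\,,\qquad \calV_2=\{K\ge0,\ \mathrm{rank}\,K=2\}\,.
\ee
The neutral part $\calV_1$ has dimension $2N-1$. Its points are $K=zz^\dagger$, where $z\in\mathbb{C}^N$ collects the lower components of the doublets. The charge-breaking part $\calV_2$ has dimension $4N-4$. The invariant $s_2(K)=[(\Tr K)^2-\Tr K^2]/2$ vanishes on $\calV_1$ and is positive on $\calV_2$.

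A renormalizable potential is an arbitrary real polynomial $V$ of degree at most two in $K$. We call it \emph{stable} if its quadratic part in $K$ is strictly positive on $\calV_1\cup\calV_2$. A neutral or charge-breaking \emph{extremum} is a critical point of $V$ on $\calV_1$ or $\calV_2$, respectively. These are exactly the nonzero stationary gauge orbits, since at a neutral point $K$ has no first-order dependence on the upper components. An extremum is \emph{nondegenerate} if the Hessian on the corresponding manifold is invertible. This holds for all extrema of a generic potential.

By a \emph{plane} we mean an affine subspace of $\RR^{N^2}$ whose codimension equals the dimension of the manifold that it cuts.

\subsection{The results}

Define
\be
\label{EN}
D_l(\nu)=\sum_{k=0}^l\binom{l}{k}^2\nu^k\,,\qquad E_N=\sum_{l=0}^{N-1}D_l(4)\,.
\ee
Expanding in $\nu$ shows that $D_l(\nu)$ is the coefficient of $u^lv^l$ in $1/[(1-u)(1-v)-\nu uv]$. The generating function of the Legendre polynomials gives
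\be
\label{EN:gf}
\sum_{N\ge1}E_Nx^{N-1}=\frac{1}{(1-x)\sqrt{1-10x+9x^2}}\,,\qquad E_N\simeq\frac{3\cdot 9^N}{16\sqrt{2\pi N}}\,.
\ee
Define also the integers $\mu_N$ by
\be
\label{muN}
\sum_{N\ge1}\mu_Nx^{N-1}=\frac{1}{x+\sqrt{1-6x+x^2}}\,.
\ee
We will prove three statements.
\begin{itemize}
\item[(I)] The largest number of points at which a plane meets $\calV_1$ transversally is $\binom{2N-2}{N-1}$. There is a stable potential with exactly this many global minima, all of them neutral.
\item[(II)] The largest number of nondegenerate neutral extrema of an NHDM potential is $E_N$. There is a nonempty open set of stable potentials with exactly $E_N$ neutral extrema, at least $\mu_N$ of which are local minima in the full field space.
\item[(III)] The largest number of points at which a plane meets $\calV_2$ transversally is $16^{N-O(\sqrt N\log N)}$. The largest number of nondegenerate charge-breaking extrema of a stable potential is $81^{N-O(\sqrt N\log N)}$. There are stable potentials with at least $(17+12\sqrt2)^{N-O(\sqrt N\log N)}$ charge-breaking local minima.
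\end{itemize}
The first few values are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$N$ & 2 & 3 & 4 & 5 & 6\\ \hline
$\binom{2N-2}{N-1}$ & 2 & 6 & 20 & 70 & 252\\
$E_N$ & 6 & 39 & 284 & 2205 & 17730\\
$\mu_N$ & 2 & 8 & 36 & 172 & 852
\end{tabular}
\end{center}

\subsection{Upper bounds}\label{sec:upper}

The upper bounds follow from known results. The complexification of $\calV_1$ is the cone over the Segre variety $X=\CP^{n}\times\CP^{n}$, where $n=N-1$. Its degree is $\binom{2n}{n}$. By the refined B\'ezout theorem, a linear section of a variety has no more irreducible components than its degree \cite{fulton}. A transversal real intersection point is such a component, which gives the bound in (I). Moreover, a plane that attains the bound has no further intersection points.

For (II) we use the following theorem \cite[Section 5]{DHOST}. Let $X$ be a smooth irreducible projective variety of dimension $d$, transversal to the quadric defined by a nondegenerate quadratic form $Q$. For generic $K_0$, the number of complex critical points of $Q(K-K_0)$ on the cone over $X$, with the vertex removed, is
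\be
\label{CT}
\sum_{k=0}^{d}(-1)^k\,(2^{d+1-k}-1)\deg c_k(X)\,,
\ee
where $c_k(X)$ are the Chern classes. A generic potential has this form up to a constant. In our case $c(X)=(1+h_1)^N(1+h_2)^N$, so (\ref{CT}) equals
\be
[h_1^nh_2^n]\,\frac{(1-h_1)^N(1-h_2)^N}{(1-h_1-h_2)(1-2h_1-2h_2)}
=[u^nv^n]\,\frac{1}{(1-uv)(1-u-v-3uv)}=E_N\,.
\ee
Here the brackets extract a coefficient, and we substituted $h_1=u/(1+u)$, $h_2=v/(1+v)$ in the Cauchy integral. Nondegenerate extrema survive a small generic perturbation, so no potential has more than $E_N$ of them.

For (III), take any finite set of points of $\calV_2$. After a generic change of basis, $\phi_1$ and $\phi_2$ are linearly independent at all of them. Fix the gauge by $\phi_1=(0,v_1)$ and $\phi_2^+=u_2$ with $v_1,u_2>0$. Then $K$ is quadratic in the remaining $4N-4$ real coordinates. B\'ezout's theorem allows at most $16^{N-1}$ transversal intersections and $81^{N-1}$ nondegenerate extrema.

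\section{Neutral orbit space of NHDM}

\subsection{Stretching the $CP$-odd directions}\label{sec:stretch}

Let $e_0,\dots,e_N$ be the standard basis of $\RR^{N+1}$. For $a,b\in\RR^{N+1}$ put $p=a\wedge b$, that is, $p_{ij}=a_ib_j-a_jb_i$. We introduce two manifolds of such pairs,
\be
Y=\{a_0=1,\ b_0=0,\ |b|=1\}\,,\qquad Z=\{a_0=b_0=0,\ |a|=|b|=1,\ a\cdot b=0\}\,.
\ee
For $0\le i<j\le N$, let $Y_{ij}$ and $Z_{ij}$ be the submanifolds on which $a_k=0$ for $k>i$ and $b_l=0$ for $l>j$. Let $U_{ij}$ be their disjoint union; $Z_{0j}$ is empty. We write $(k,l)\preceq(i,j)$ if $k\le i$ and $l\le j$. On $U_{ij}$ one has, for $k<l$,
\be
\label{support}
p_{ij}=a_ib_j\,,\qquad p_{kl}=0\ \ \mbox{unless}\ \ (k,l)\preceq(i,j)\,.
\ee

Let $Y^\circ\subset Y_{N-1,N}$ and $Z^\circ\subset Z_{N-1,N}$ be the open subsets where $b_N\ne0$, $\sum a_k>0$ and $\sum b_k>0$. For $\eps>0$ they give two charts on $\CP^{N-1}$, in which we drop the zeroth components:
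\begin{align}
z&=b+i\eps a\,, && (a,b)\in Y^\circ\,,\label{chartY}\\
z&=b+\zeta a\,, && (a,b)\in Z^\circ\,,\quad \zeta\in\mathbb{C}\setminus\RR\,.\label{chartZ}
\end{align}
Both maps have smooth inverses on their open images. In the first, the phase and norm of $z$ are fixed by $\Im z_N=0$ and $|\Re z|=1$. In the second, $a$ and $b$ form an orthonormal basis of the plane spanned by $\Re z$ and $\Im z$, with $a_N=0$. In both cases the inequalities fix the remaining signs.

Give weight one to the $p_{0j}$ and weight two to the other $p_{ij}$, and let $G(p)$ be a real homogeneous polynomial of weight four. Then $G=q(S,A)$ for some quadratic form $q$ in the matrices $S_{ij}=p_{0i}p_{0j}$ and $A_{ij}=p_{ij}$, $i,j\ge1$. We define a quartic Higgs interaction and a function on $\CP^{N-1}$ by
\be
\label{Qeps}
Q_\eps(K)=q(\Re K,\ \eps^{-1}\Im K)\,,\qquad F_\eps=\frac{Q_\eps(zz^\dagger)}{|z|^4}\,.
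\ee
In the chart (\ref{chartY}),
\be
\label{limitY}
\Re K_{ij}=b_ib_j+O(\eps^2)\,,\qquad \Im K_{ij}=\eps p_{ij}\,,\qquad F_\eps=G+O(\eps^2)\,.
\ee
In the chart (\ref{chartZ}) we have $\Im K_{ij}=p_{ij}\,\Im\zeta$, and therefore
\be
\label{limitZ}
\eps^2F_\eps=\frac{(\Im\zeta)^2}{(1+|\zeta|^2)^2}\,G+O(\eps)\,.
\ee
The prefactor in (\ref{limitZ}) has nondegenerate maxima at $\zeta=\pm i$. Both expansions hold locally together with all derivatives.

The implicit function theorem now gives the following rule for small $\eps$. \emph{Each nondegenerate critical point of $G$ on $Y^\circ$ produces one nondegenerate critical point of $F_\eps$, with the same index. Each one on $Z^\circ$ with $G\neq0$ produces two.} The two families are disjoint, because $\Im K/\Tr K$ tends to zero for the first family and not for the second.

\subsection{Plane sections}

We first prove (I), which shows the induction in its simplest form. Put $\pi_{0j}=b_j^2$, and $\pi_{ij}=p_{ij}$ for $i\ge1$. Consider the $2N-2$ equations
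\be
\label{section}
\sum_{0\le k<l\le N,\ k+l=r}\pi_{kl}=\delta_r\,,\qquad r=2,\dots,2N-1\,,
\ee
where each $\delta_r>0$ is chosen sufficiently small after the previous ones. On $Y_{ij}$, which has dimension $i+j-1$, we impose the equations with $r\le i+j$. We will construct $n_{ij}$ nondegenerate solutions close to $(e_0,e_1)$.

On $Y_{0j}$ the equations read $b_r^2=\delta_r$, so $n_{0j}=2^{j-1}$. For $i\ge1$ the last equation is $a_ib_j=\delta_{i+j}$, by (\ref{support}). Set $\delta_{i+j}=0$ for a moment. The solutions already found on $Y_{i-1,j}$ have $a_i=0$ and $b_j\ne0$. If $j\ge i+2$, those on $Y_{i,j-1}$ have $b_j=0$ and $a_i\ne0$. All of them are distinct nondegenerate solutions of the enlarged system, so they persist for small $\delta_{i+j}>0$. Thus $n_{ij}=n_{i-1,j}+n_{i,j-1}$, with the convention $n_{ii}=0$. Pascal's rule gives
\be
n_{ij}=\sum_{k=i}^{j-1}\binom{i+j-1}{k}\,,\qquad n_{N-1,N}=\binom{2N-2}{N-1}\,.
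\ee

The final solutions lie in $Y^\circ$. In (\ref{section}), replace $\pi_{0j}$ by $K_{jj}$, the other $\pi_{ij}$ by $\eps^{-1}\Im K_{ij}$, and $\delta_r$ by $\delta_r\Tr K$. This gives homogeneous linear equations $L_r(K)=0$. By (\ref{limitY}), all the solutions persist for small $\eps$. Together with $\Tr K=1$, these equations define the required plane. The potential
\be
V=(\Tr K-1)^2+\sum_rL_r(K)^2+s_2(K)
\ee
is stable and nonnegative, and it vanishes exactly where this plane meets $\calV_1$. This proves (I).

\subsection{Extrema}\label{sec:extrema}

Put $\sigma=\sum_jp_{0j}$ and $\omega=\sigma^2+\sum_{1\le i<j}p_{ij}$. We take $G=\sum_{0\le i<j\le N}T_{ij}$ with
\be
\label{T}
\begin{split}
T_{0j}&=t_{0j}\int_0^{p_{0j}/t_{0j}^2}(s-\sigma)(s-2\sigma)(s-3\sigma)\,ds\,,\\
T_{ij}&=\frac{\kappa_{ij}\,p_{ij}^2}{2t_{ij}^3}-\frac{\omega\,p_{ij}}{t_{ij}}\,,\qquad i\ge1\,.
\end{split}
\ee
This polynomial has weight four. Since $T_{kl}$ is divisible by $p_{kl}$, its restriction to $U_{ij}$ involves only the terms with $(k,l)\preceq(i,j)$.

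We choose the positive constants in order of increasing $i+j$, at each step taking first $\kappa_{ij}$ and then $t_{ij}$ sufficiently small. At step $(i,j)$ we obtain a finite set $C_{ij}$ of nondegenerate critical points of $G$ on $U_{ij}$, at which
\be
\label{positive}
G>0\,,\qquad\omega>0\,,\qquad\textstyle\sum a_k>0\,,\qquad\sum b_k>0\,.
\ee
They are of two kinds. \emph{Regular} points satisfy $a_ib_j>0$. \emph{Auxiliary} points occur only for $j=i+1$. We do not count them as extrema, but they generate regular points at later steps. Appendix~\ref{ap:induction} proves that $C_{ij}$ is built by four rules, and that the resulting points are distinct.
\begin{itemize}
\item[(a)] For $i\ge1$, each point of $C_{i-1,j}$ gives one regular point.
\item[(b)] For $j\ge i+2$, each point of $C_{i,j-1}$ gives one regular point if $i\ge1$, and three if $i=0$.
\item[(c)] For $i\ge1$, each point of $C_{i-1,j-1}$ gives three regular points. The one exception is that for $j=i+1$ a regular point gives a single auxiliary point.
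\item[(d)] One more regular point appears near $(e_i,e_j)$. It lies in $Y$ if $i=0$ and in $Z$ otherwise.
\end{itemize}
In rules (a)--(c) the new points lie in the same manifold, $Y$ or $Z$, as the old one.

Following Section~\ref{sec:stretch}, we count points of $Y$ once and points of $Z$ twice. Let $c_{ij}$ be the resulting size of $C_{ij}$, and let $g_i$ be the contribution of the regular points to $c_{i,i+1}$. By rule (c), the auxiliary points contribute $g_{i-1}$. With $g_{-1}=0$ and $g_0=1$, the rules give $c_{0j}=(3^j-1)/2$ and, for $i\ge1$,
\be
\label{rec}
\begin{split}
c_{ij}&=c_{i-1,j}+c_{i,j-1}+3c_{i-1,j-1}+2\,,\qquad j\ge i+2\,,\\
g_i&=c_{i-1,i+1}+3g_{i-2}+2\,,\qquad c_{i,i+1}=g_i+g_{i-1}\,.
\end{split}
\ee
We solve this system in Appendix~\ref{ap:count} and find
\be
g_{N-1}=E_N\,.
\ee
The regular points of $C_{N-1,N}$ lie in $Y^\circ\cup Z^\circ$ and have $G\ne0$. Hence $F_\eps$ has $E_N$ nondegenerate critical points for small $\eps$.

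Fix such an $\eps$ and consider
\be
\label{V}
V=-2\Tr K+Q_\eps(K)+\lambda\Tr K^2+\gamma s_2(K)\,,\qquad\gamma\ge0\,.
\ee
For large $\lambda$ the form $Q_\eps(K)+\lambda\Tr K^2$ is positive definite on all of $\RR^{N^2}$, so $V$ is stable. On $\calV_1$ we have $V=-2r+r^2(F_\eps+\lambda)$, where $r=\Tr K$. Every nondegenerate critical point of $F_\eps$ thus gives a nondegenerate neutral extremum, at $r=1/(F_\eps+\lambda)>0$. These extrema persist for all nearby potentials. By Section~\ref{sec:upper}, the generic ones among those potentials have no other neutral extrema.

For $\gamma=0$ the potential is, up to a constant, a squared Euclidean distance from a fixed point. So in a suitable Euclidean metric, $E_N$ normals of the neutral orbit space pass through one point.

\subsection{Minima}

Appendix~\ref{ap:induction} also follows the local minima of $G$. A minimum gives two minima under rule (b) with $i=0$, and none in the exceptional case of rule (c). It gives one minimum in every other case of rules (a)--(c). We start from the single point of $C_{01}$, which is trivially a minimum on the zero-dimensional $U_{01}$. This yields $m_{ij}$ regular minima on $Y_{ij}$, where $m_{0j}=2^{j-1}$ and, for $i\ge1$,
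\be
\label{recmin}
m_{ij}=m_{i-1,j}+m_{i,j-1}+m_{i-1,j-1}\quad(j\ge i+2)\,,\qquad m_{i,i+1}=m_{i-1,i+1}\,.
\ee
Appendix~\ref{ap:count} shows that $m_{N-1,N}=\mu_N$, which grows as $(3+2\sqrt2)^NN^{-3/2}$.

These points give minima of (\ref{V}) on $\calV_1$, and it remains to check the charged directions. Switching on upper components $y\in\mathbb{C}^N$ changes $K=zz^\dagger$ by $yy^\dagger$. To second order $V$ changes by $y^\dagger\mathcal{M}y$, and stationarity gives $\mathcal{M}z=0$. The last term of (\ref{V}) vanishes on $\calV_1$ and contributes $\gamma(|z|^2|y|^2-|z^\dagger y|^2)$. For large $\gamma$, all charged masses squared other than the Goldstone one are therefore positive. This condition is open, which completes the proof of (II).

\section{Charge-breaking orbit space of NHDM}

\subsection{A building block}\label{sec:block}

Take real variables $a_1,\dots,a_L$ and $b_1,\dots,b_L$, and set $a_0=b_0=1$. We need two facts about functions of the products $a_ib_j$.

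First, the polynomial identity
\be
\label{factor}
\Big(\sum_{i=0}^La_ix^i\Big)\Big(\sum_{j=0}^Lb_jx^j\Big)=\prod_{k=1}^{2L}(1+kx)
\ee
is a system of $2L$ equations, linear in the products. It has $\binom{2L}{L}=D_L(1)$ real solutions. They are nondegenerate because the two factors are coprime.

Second, consider
\be
\label{H}
H(a,b)=\sum_{(i,j)\ne(0,0)}\Big[\frac{\kappa_{ij}(a_ib_j)^2}{2t_{ij}^3}-\frac{a_ib_j}{t_{ij}}\Big]\,,\qquad 0\le i,j\le L\,.
\ee
The induction of Appendix~\ref{ap:induction} applies on the subspaces $\RR^i\times\RR^j$, as explained at the end of that appendix. Starting from the origin, rules (a), (b) and (c) give one, one and three points, and in each case a minimum gives one minimum. The generating functions of these counts are $1/(1-u-v-3uv)$ and $1/(1-u-v-uv)$. So for suitable constants, $H$ has at least $D_L(4)$ nondegenerate critical points, including $D_L(2)$ minima.

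\subsection{Decoupling the upper and lower components}

We now fit many independent copies of this block into $\calV_2$. We do so by letting different components dominate different entries of $K$, in the spirit of Draisma's tropical treatment of secant varieties \cite{draisma}.

Let $N$ be large and put $L=\lfloor\sqrt{N-2}\rfloor$. For the moment fix $\phi_1=(0,1)$ and $\phi_2=(1,0)$. The components of any other doublet are then $K_{m2}$ and $K_{m1}$, so they are linear in $K$. Divide $L^2$ of these doublets into $L$ groups of size $L$. For a doublet in group $s$, write
\be
\phi_m=\begin{pmatrix}\tau^{s}b_m+i\tau^{-s}a_m\\ \tau^{3s}d_m+i\tau^{-3s-3}c_m\end{pmatrix},
\ee
with real coordinates $a_m,b_m,c_m,d_m$ and a large parameter $\tau$. If $m'$ is in group $s+r$, then
\be
\Im K_{mm'}=\tau^ra_mb_{m'}-\tau^{-r}b_ma_{m'}+\tau^{3r-3}c_md_{m'}-\tau^{-3r-3}d_mc_{m'}\,.
\ee
As $\tau\to\infty$ we obtain
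\be
\label{decouple}
\tau^{-1}\Im K_{mm'}\to a_mb_{m'}\quad(r=1)\,,\qquad \tau^{-3}\Im K_{mm'}\to c_md_{m'}\quad(r=2)\,.
\ee
Pair the vector $a$ of group $s$ with the vector $b$ of group $s+1$, and the vector $c$ of group $s$ with the vector $d$ of group $s+2$. This gives $2L-3$ disjoint pairs. We call all the other real components of $\phi_3,\dots,\phi_N$ unused.

To construct a plane, impose $K_{11}=K_{22}=1$ and $K_{12}=0$, and set the unused components to zero. On each pair impose (\ref{factor}), with the products replaced by the left-hand sides of (\ref{decouple}). For large $\tau$ there are at least $D_L(1)^{2L-3}$ transversal intersections.

To construct a potential, add up one copy of $H$ for each pair and the squares of the unused components. The same replacement turns this sum into a quadratic polynomial $W(K)$, whose quadratic part is nonnegative. For large $\tau$ and fixed $\phi_1,\phi_2$, it has at least $D_L(4)^{2L-3}$ nondegenerate critical points, including $D_L(2)^{2L-3}$ minima. We now release the first two doublets and put
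\be
V=\sum_{i,j=1}^2|K_{ij}-\delta_{ij}|^2+tW(K)+\eta(\Tr K)^2\,.
\ee
In the gauge of Section~\ref{sec:upper}, the first term has a nondegenerate minimum in the four real coordinates of $\phi_1,\phi_2$. By Appendix~\ref{ap:persist}, all our critical points and minima persist for $\eta=0$ and small $t>0$. They also survive a sufficiently small $\eta>0$, which makes $V$ stable.

The Cauchy--Schwarz inequality gives $D_L(\nu)\ge(1+\sqrt\nu)^{2L}/(L+1)$, so that
\be
D_L(\nu)^{2L-3}\ge\big[(1+\sqrt\nu)^4\big]^{N-O(\sqrt N\log N)}\,.
\ee
For $\nu=1,4,2$ the base equals $16$, $81$ and $17+12\sqrt2$. With the bounds of Section~\ref{sec:upper}, this proves (III).

\section{The case of 3HDM}

The first values of $c_{ij}$ in (\ref{rec}) are shown below. For $j=i+1$, the regular and auxiliary contributions are written separately.
\begin{center}
\begin{tabular}{c|cccc}
 & $j=1$ & $j=2$ & $j=3$ & $j=4$\\ \hline
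$i=0$ & $\mathbf{1}$ & 4 & 13 & 40\\
$i=1$ & & $\mathbf{6}+1$ & 34 & 115\\
$i=2$ & & & $\mathbf{39}+6$ & 264\\
$i=3$ & & & & $\mathbf{284}+39$
\end{tabular}
\end{center}
The first row reproduces Kozhasov's number for real fields. For $N=3$, 33 of the 39 neutral extrema come from $Y$ and six come from $Z$.

In this case a familiar potential provides an independent check. Take the $\mathbb{Z}_2\times\mathbb{Z}_2$-symmetric model
\be
V=\sum_{i=1}^3(K_{ii}-1)^2+t\sum_{i<j}\Re (K_{ij}^2)\,.
\ee
At $t=0$ the neutral critical set is given by $|z_i|\in\{0,1\}$. It consists of three points, three circles and a torus, and it is nondegenerate in the transverse directions. On each circle the perturbation is $\cos2\theta$, which has four critical points. On the torus it is $\cos x+\cos y+\cos(x-y)$, where $x$ and $y$ are twice the relative phases. This function has six nondegenerate critical points, namely $x,y\in\{0,\pi\}$ and $\pm(2\pi/3,-2\pi/3)$, and each is covered four times. For small $t>0$, Appendix~\ref{ap:persist} gives $3+12+24=39$ extrema. This argument fails for $N=4$, where the analogous sum of cosines has curves of minima.

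The generic Euclidean distance degree of singular $3\times3$ matrices is also 39 \cite{OSS}. Hence a 3HDM potential has at most 78 nondegenerate nonzero extrema. This agrees with the largest total seen numerically in \cite{YI}.

Note also that (I) bounds transversal plane sections, not the degeneracy of the vacuum in general. Three-doublet potentials with eight degenerate minima are known \cite{IN2}.

\section{Conclusion}

We have extended the description of the NHDM orbit space in \cite{IN} by finding how often it can meet a plane and how many extrema it can carry. For the neutral orbit space both numbers are now known exactly for every $N$. Hermiticity, positivity and stability do not lower them below the complex counts. In geometric terms, both the degree and the generic Euclidean distance degree of the rank-one matrices are attained by positive-semidefinite hermitian matrices.

Two questions remain open. For the charge-breaking orbit space we obtained the exact exponential rates, but not the exact numbers. For local minima we have only lower bounds, and we do not claim that they are optimal. In addition, our potentials use strongly hierarchical couplings. They show what the general model allows at tree level, and they need not be typical of it.

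\appendix

\section{Persistence of critical points}\label{ap:persist}

Suppose that
\be
\label{persist}
f_t(w,v)=f_0(w)+t\,h(w,v)+t^2R(w,v,t)\,,
\ee
where all functions are smooth near $(w_0,v_0,0)$. Let $w_0$ be a nondegenerate critical point of $f_0$, and let $v_0$ be a nondegenerate critical point of $h(w_0,\cdot)$. Then for small $t>0$ the function $f_t$ has a nondegenerate critical point that tends to $(w_0,v_0)$. It is a minimum exactly when both $w_0$ and $v_0$ are minima.

To see this, apply the implicit function theorem to the equations $\partial_wf_t=0$ and $t^{-1}\partial_vf_t=0$. At $t=0$ their Jacobian is block triangular, with the invertible diagonal blocks $\partial_w^2f_0$ and $\partial_v^2h$. Now multiply the Hessian of $f_t$ on both sides by $\mathrm{diag}(1,t^{-1/2})$. The result tends to the direct sum of these two blocks, which proves the remaining claims.

\section{Construction of the critical points}\label{ap:induction}

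\subsection*{Sign conditions}

For $P=(a,b)\in C_{ij}$ with $j<N$, define two directional derivatives of the polynomial $G$ at $p=a\wedge b$:
\be
\alpha(P)=dG(e_{i+1}\wedge b)\,,\qquad\beta(P)=dG(a\wedge e_{j+1})\,.
\ee
A term $T_{kl}$ contributes only if $p_{kl}\ne0$ or if the direction has a nonzero $(k,l)$ component. Hence $\alpha$ involves only $(k,l)\preceq(i+1,j)$, and $\beta$ involves only $(k,l)\preceq(i,j+1)$. Along with (\ref{positive}), the induction maintains the conditions
\be
\label{signs}
a_i\beta<0\,,\qquad
\begin{cases}\alpha=0&\mbox{if $j=i+1$ and $P$ is regular,}\\ a_i\alpha<0&\mbox{otherwise.}\end{cases}
\ee
Every point we construct has $a_i\ne0$.

The condition on $\beta$ is arranged at step $(i,j+1)$. By then $P$ and all the other relevant terms are fixed. The new term contributes $-\omega a_i/t_{i,j+1}$ if $i\ge1$. If $i=0$, it contributes $-6\sigma^3/t_{0,j+1}$, where $\sigma=\sum b_k>0$ and $a_0=1$. In both cases it dominates once $t_{i,j+1}$ is small.

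For $j\ge i+2$, the condition on $\alpha$ is arranged in the same way at step $(i+1,j)$. The new term contributes $-\omega b_j/t_{i+1,j}$, and $b_j$ has the sign of $a_i$ because $P$ is regular.

Now let $j=i+1$ and let $P$ be regular. Write $b=b'+b_je_j$. The identity $b\wedge b=0$ gives $b_j\,e_j\wedge b=-b'\wedge b$. But $b'\wedge b$ is the variation of $p$ along a tangent vector to $U_{ij}$. This vector has $\delta a=b'$, with $\delta b=0$ on $Y$ and $\delta b=-|b'|^2a$ on $Z$. Since $P$ is critical and $b_j\ne0$, we get $\alpha=0$.

For auxiliary points, the condition on $\alpha$ is verified below when they are created.

\subsection*{The inductive step}

Consider step $(i,j)$, and write $t=t_{ij}$ and $\kappa=\kappa_{ij}$. The function $G-T_{ij}$ on $U_{ij}$ is already fixed. The sign conditions for $C_{i-1,j-1}$ have been arranged at earlier steps. In rules (a)--(c), $w$ denotes coordinates on the smaller manifold, and $f_0$ in (\ref{persist}) is the restriction of $G$ to it.

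\emph{Rule (a).} A point of $C_{i-1,j}$ is regular, so $b_j\ne0$. Near it we use coordinates $(w,a_i)$ on $U_{ij}$ and set $a_i=t^2v$. By (\ref{support}) and (\ref{T}), $G$ takes the form (\ref{persist}) with
\be
h=\tfrac12\kappa b_j^2v^2-\omega b_jv\,.
\ee
This has a nondegenerate minimum at $b_jv=\omega/\kappa>0$, so the new point is regular.

\emph{Rule (b).} Set $b_j=t^2v$. For $i\ge1$ the argument is the same as in rule (a), now using $a_i\ne0$. For $i=0$ we get $h=\int_0^v(s-\sigma)(s-2\sigma)(s-3\sigma)\,ds$. Its critical points $v=\sigma,2\sigma,3\sigma$ are positive and nondegenerate, and two of them are minima.

\emph{Rule (c).} Let $P\in C_{i-1,j-1}$. Consider two tangent vectors to $U_{ij}$ at $P$. The first has $\delta a=e_i$, with $\delta b=0$ on $Y$ and $\delta b=-b_ia$ on $Z$. The second has $\delta a=0$ and $\delta b=e_j$. They change $(a_i,b_j)$ by $(1,0)$ and $(0,1)$, and they change $p$ by $e_i\wedge b$ and $a\wedge e_j$. So $(w,a_i,b_j)$ are local coordinates. Since $P$ is critical in $w$, the derivatives of $G-T_{ij}$ in $a_i$ and $b_j$ at $P$ are $\alpha=\alpha(P)$ and $\beta=\beta(P)$.

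Set $a_i=tx$ and $b_j=ty$. Then $G$ takes the form (\ref{persist}) with $v=(x,y)$ and, at $P$,
\be
h=\tfrac12\kappa x^2y^2-\omega xy+\alpha x+\beta y\,.
\ee
The point $(x,y)=s(\beta,\alpha)$ is critical for $h$ whenever
\be
\psi(s)\equiv\kappa\alpha\beta s^3-\omega s+1=0\,.
\ee
At such a point the Hessian of $h$ has diagonal entries $\kappa y^2$ and $\kappa x^2$, and its determinant is
\be
(\omega-\kappa xy)(3\kappa xy-\omega)=\psi'(s)/s\,.
\ee

Outside the exceptional case, (\ref{signs}) gives $\alpha\beta>0$. We choose $\kappa$ so that $27\kappa\alpha\beta<4\omega^3$ at every point of $C_{i-1,j-1}$. Then $\psi$ has three simple real roots, one negative and two positive. All three give nondegenerate points, which are regular because $xy=\alpha\beta s^2>0$. The determinant is positive only at the largest root, so exactly one of the three is a minimum of $h$.

In the exceptional case $j=i+1$, $P$ is regular and $\alpha=0$. The single root $s=1/\omega$ gives a nondegenerate saddle at $(x,y)=(\beta/\omega,0)$. The resulting point $P_t$ is the auxiliary one. Its coordinate $a_i=tx$ is nonzero and has the sign of $\beta(P)$. By (\ref{signs}) this sign is opposite to that of $a_{i-1}(P)$, and hence opposite to that of $b_i(P)$.

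If $j<N$, we must still find the sign of $\alpha(P_t)$. The direction $e_{i+1}\wedge b$ has $(i,i+1)$ component $-b_i$. Therefore
\be
\alpha(P_t)=\frac{(\omega-\kappa xy)\,b_i}{t}+O(1)\,,
\ee
where $xy\to0$ as $t\to0$. For small $t$ this has the sign of $b_i(P)$. So $a_i\,\alpha(P_t)<0$, as (\ref{signs}) requires.

\emph{Rule (d).} For $i\ge1$ we have $t^3G\to\frac12\kappa a_i^2b_j^2$ on $Z_{ij}$ as $t\to0$. For $i=0$ we have $t^7G\to\frac14b_j^4$ on $Y_{0j}$. The convergence holds with all derivatives, and each limit has a nondegenerate maximum at $(e_i,e_j)$. At that point $\omega=\sum a_k=\sum b_k=1$. For small $t$ we thus get a nearby regular critical point that satisfies (\ref{positive}). For $(i,j)=(0,1)$ this starts the induction.

As $t\to0$, the points of rules (a)--(c) tend to their parents, and so do the values of $G$. Hence they inherit (\ref{positive}). The limits of $(a_i,b_j)$ in the four rules have the forms $(0,*)$, $(*,0)$, $(0,0)$ and $(1,1)$, where $*$ is nonzero. Points with the same parent have different limits of the rescaled coordinates. So all the new points are distinct. Each step imposes only finitely many conditions, all of which hold for small $t$, and the induction is complete.

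\subsection*{The building block}

For the function (\ref{H}), take $U_{ij}=\RR^i\times\RR^j$, $p_{kl}=a_kb_l$ for all $k,l$, and $\omega=1$. Define $\alpha=\partial H/\partial a_{i+1}$ and $\beta=\partial H/\partial b_{j+1}$. Both steps $(i+1,j)$ and $(i,j+1)$ now exist whenever $i,j<L$. The dominance argument thus gives $a_i\alpha<0$ and $a_i\beta<0$, and the exceptional case never occurs. Rule (b) always uses the quadratic $h$. Rule (d) and the conditions (\ref{positive}) are not needed. This gives the counts used in Section~\ref{sec:block}.

\section{Solution of the recurrences}\label{ap:count}

Suppose that an array $r_{ij}$, $0\le i<j$, has $r_{0j}=0$ and satisfies
\be
r_{ij}=r_{i-1,j}+r_{i,j-1}+k\,r_{i-1,j-1}\qquad(i\ge1,\ j\ge i+2)\,.
\ee
The series $R_d=\sum_ir_{i,i+d}\,x^i$ then obey $R_d=xR_{d+1}+R_{d-1}+kxR_d$ for $d\ge2$. The array is determined by $R_1$. Hence $R_d=\rho^{d-1}R_1$, where $\rho$ is the power series that solves $\rho=1+kx\rho+x\rho^2$. In particular,
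\be
\label{kernel}
xR_2=yR_1\,,\qquad y=\frac{1-kx-\Delta}{2}\,,\qquad\Delta=\sqrt{(1-kx)^2-4x}\,.
\ee

For (\ref{rec}), take $k=3$ and $r_{ij}=c_{ij}-(3^{i+j}-1)/2$. Then $\Delta^2=(1-x)(1-9x)$. Put $\calG=\sum g_ix^i$ and $\mathcal{C}=\sum c_{i,i+2}\,x^i$. We have
\be
R_1=(1+x)\calG-\frac{3}{2(1-9x)}+\frac{1}{2(1-x)}\,,\qquad
R_2=\mathcal{C}-\frac{9}{2(1-9x)}+\frac{1}{2(1-x)}\,.
\ee
The equation for $g_i$ reads $\calG=x\,\mathcal{C}+3x^2\calG+(1+x)/(1-x)$. Eliminating $\mathcal{C}$ by means of (\ref{kernel}), we obtain
\be
\big[1-3x^2-(1+x)y\big]\,\calG=\frac{1+x}{1-x}+\frac{9x-3y}{2(1-9x)}+\frac{y-x}{2(1-x)}\,.
\ee
Substituting $y$ turns this into
\be
\frac{(1-x)(1+3x)+(1+x)\Delta}{2}\;\calG=\frac{1+3x}{2\Delta}+\frac{1+x}{2(1-x)}\,.
\ee
Therefore $\calG=1/[(1-x)\Delta]$, and comparison with (\ref{EN:gf}) gives $g_{N-1}=E_N$.

For (\ref{recmin}), take $k=1$ and $r_{ij}=m_{ij}-3^i2^{j-1}$. Now $\Delta^2=1-6x+x^2$. The series $M_d=\sum m_{i,i+d}\,x^i$ satisfy $M_d=R_d+2^{d-1}/(1-6x)$ and $M_1=1+xM_2$. Equation (\ref{kernel}) gives
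\be
M_1=\frac{1-4x-y}{(1-6x)(1-y)}=\frac{1-7x+\Delta}{(1-6x)(1+x+\Delta)}=\frac{1}{x+\Delta}\,.
\ee
Thus $m_{N-1,N}=\mu_N$. The last denominator could vanish only at $x=1/6$, where it equals $1/3$. The singularity nearest to the origin is therefore the square-root branch point $x=3-2\sqrt2$. This gives $\mu_N\simeq\mathrm{const}\cdot(3+2\sqrt2)^NN^{-3/2}$.

\end{document}
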